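\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ze}{\zeta}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\dz}{\,\frac{\mathrm d\zeta}{2\pi\mathrm i\zeta}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\RH}{\mathrm{RH}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Riemann--Hilbert Characterizations of the $2j-k$ and $j-2k$ Systems]{The $2j-k$ and $j-2k$ Riemann--Hilbert Characterizations: A Short Proof and a Corrected Converse}
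\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gharakhloo and Witte attached a $3\times3$ Riemann--Hilbert problem to each of the $2j-k$ and $j-2k$ bi-orthogonal systems on the unit circle, and stated a forward and a converse theorem for each. We derive these characterizations from one lemma, proved by a dimension count and one use of Liouville's theorem. Both forward theorems and the $j-2k$ converse are proved as stated, for every integrable weight. The $2j-k$ converse is false as stated, already for the weight $w\equiv1$. We prove it under two conditions at the origin which are necessary and sufficient for its conclusion, and we determine exactly when each problem is solvable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the main result of \cite{GW2}, the Riemann--Hilbert characterization of the $2j-k$ and $j-2k$ polynomials on the unit circle $\T$. Gharakhloo and Witte introduced these polynomials in \cite{GW}, prompted by the determinants that occur in moments of derivatives of characteristic polynomials \cite{ABPRW}. Their characterization consists of four statements \cite[Theorems 3--6]{GW2}, each with its own proof. We know of no other proofs in the literature. Here all four are settled by one argument, which also shows that one of them needs a correction.

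The tools are classical. Rows made of polynomials and a Cauchy transform go back to Fokas, Its and Kitaev \cite{FIK}, and on the circle to Baik, Deift and Johansson \cite{BDJ}. Our use of Liouville's theorem is the standard uniqueness argument \cite{Deift}, applied to one row at a time. Larger problems of the same shape describe multiple orthogonal polynomials on the line \cite{VAGK} and on the circle \cite{MVA}, and Kuijlaars and Molag \cite{KM} use one for a half-line analogue of the present polynomials. The closest precedent for our lemma is due to Daems and Kuijlaars \cite[Corollary 2.3 and Theorem 3.1]{DK}, who obtain all rows of the solution from a single non-degeneracy condition. Testing neighbouring moment determinants by homogeneous systems is also standard; see \cite[Section 2]{VK}. The connection between the $2j-k$ and $j-2k$ polynomials is discussed in \cite[Section 3]{GW}.

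We follow the notation of \cite{GW2}. Let $w\in L^1(\T)$ have Fourier coefficients $w_\ell=\int_\T w(\ze)\ze^{-\ell}\dz$, let $r,s\in\Z$, and put
\[
D^{(r)}_n:=\det_{0\le j,k<n}(w_{r+2j-k}),\qquad E^{(s)}_n:=\det_{0\le j,k<n}(w_{s+j-2k}),\qquad D^{(r)}_0=E^{(s)}_0=1.
\]

\begin{definition}
For polynomials $F,S$ and integers $j,k$, let
\[
L_j(F):=\int_\T F(\ze)\ze^{-2j-r}w(\ze)\dz,\qquad M_k(S):=\int_\T S(\ze^{-1})\ze^{2k-s}w(\ze)\dz .
\]
Then $P_n=P_n(z;r)$ and $S_n=S_n(z;s)$ denote monic polynomials of degree $n$ such that $L_j(P_n)=0$ for $0\le j<n$ and $M_k(S_n)=0$ for $0\le k<n$.
\end{definition}

Since $L_j(z^k)=w_{r+2j-k}$ and $M_k(z^j)=w_{s+j-2k}$, we have
\begin{align}
D_n^{(r)}\ne0&\iff \text{no nonzero polynomial of degree $<n$ is annihilated by }L_0,\dots,L_{n-1},\label{testD}\\
E_n^{(s)}\ne0&\iff \text{no nonzero polynomial of degree $<n$ is annihilated by }M_0,\dots,M_{n-1}.\label{testE}
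\end{align}
In these cases $P_n$, respectively $S_n$, exists and is unique. As in \cite{GW}, Cramer's rule gives
\[
P_n=\frac1{D_n^{(r)}}\det\begin{pmatrix}(w_{r+2j-k})_{0\le j<n,\ 0\le k\le n}\\[2pt] (z^k)_{0\le k\le n}\end{pmatrix},\qquad
S_n=\frac1{E_n^{(s)}}\det\Big((w_{s+j-2k})_{\substack{0\le j\le n\\ 0\le k<n}}\ \ (z^j)_{0\le j\le n}\Big).
\]
Apply $L_{-1}$ to the last row of the first determinant and move that row to the top. Apply $M_n$ to the last column of the second, and also expand along that column. This gives
\begin{gather}
\mathfrak g_n^{(r)}:=-2L_{-1}(P_n)=-2(-1)^n\frac{D^{(r-2)}_{n+1}}{D^{(r)}_n},\qquad g_n^{(s)}:=M_n(S_n)=\frac{E^{(s)}_{n+1}}{E^{(s)}_n},\label{norms}\\
S_n(0)=(-1)^n\frac{E_n^{(s+1)}}{E_n^{(s)}},\qquad S_n'(0)=(-1)^{n+1}\frac{\widehat E_n^{(s)}}{E_n^{(s)}}\qquad(n\ge1),\label{tails}
\end{gather}
where $\widehat E_n^{(s)}:=\det(w_{s+j-2k})$ with $j\in\{0,\dots,n\}\setminus\{1\}$ and $0\le k<n$.

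\subsection{Main Results}

Fix $m\ge1$ and let $\cI:=\{2m,2m-1,2m-2\}$. The two problems of \cite{GW2} have a common core. For $W\in L^1(\T)$, we call the following problem $\RH(W)$.

\begin{itemize}
\item \textbf{RH1}\quad $\bs Z:\C\setminus\T\to\C^{3\times3}$ is holomorphic.
\item \textbf{RH2}\quad On $\T$, with $+$ denoting the inside,
\[
\bs Z_+=\bs Z_-\bs J,\qquad \bs J(z):=\begin{pmatrix}1&0&W(z)+W(-z)\\0&1&-2zW(-z)\\0&0&1\end{pmatrix}.
\]
\item \textbf{RH3}\quad As $z\to\infty$, $\bs Z(z)=\big(I+\bs N/z+O(z^{-2})\big)\bs\Lambda(z)$, where
\[
\bs N:=\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix},\qquad \bs\Lambda(z):=\operatorname{diag}\big(z^{2m},z^{2m-2},z^{-4m+2}\big).
\]
\end{itemize}

We write $\bs Z^{(k)}$ for the $k$th column of $\bs Z$, and $\bs e_1,\bs e_2,\bs e_3$ for the columns of $I$. Since $\bs Z\bs\Lambda^{-1}$ is holomorphic at infinity, it has a full expansion in $z^{-1}$, whose $z^{-2}$ coefficient we denote by $\overset{\infty}{\bs Z}_2$.

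Condition \textbf{RH2} says that $\bs Z^{(1)}$ and $\bs Z^{(2)}$ have no jump, and that $\bs Z^{(3)}_+-\bs Z^{(3)}_-=J_{13}\bs Z^{(1)}+J_{23}\bs Z^{(2)}$. To cover all integrable weights, we read $f_+-f_-=g$ coefficientwise: the Laurent series of $f$ inside $\T$ minus the one outside is the Fourier series of $g$. Such a relation may be multiplied by a polynomial, and a function with no jump is entire. Solutions with continuous or Hardy-class boundary values are solutions in this sense. Conversely, all solutions will turn out to consist of polynomials and Cauchy transforms. So they have continuous boundary values if $w$ is H\"older continuous, and $L^p$ boundary values if $w\in L^p$ with $1<p<\infty$. The theorems below therefore hold in those settings too.

\begin{definition}
The \emph{$\bs Y$-RHP} asks for a solution $\bs Y$ of $\RH(z^{-4m-r+4}w)$ with $\overset{\infty}{\bs Y}_{2,31}\ne0$. The \emph{$\bs X$-RHP} asks for a solution $\bs X$ of $\RH(z^{-2m-s-2}w)$ such that, for some $\bs\phi\in\C^3$,
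\begin{gather}
\bs X^{(3)}(z)=z^{-4m+2}\big(\bs e_3+\bs\phi z^{-2}+O(z^{-4})\big),\qquad z\to\infty,\label{refined}\\
\rank(\bs v_0,\bs e_3,\bs\phi)=\rank(\bs v_0,\bs v_1,\bs e_3)=\rank(\bs v_0,\bs v_1,\bs v_2)=3,\label{ranks}
\end{gather}
where $\bs v_j$ is the $j$th Taylor coefficient of $\bs X^{(1)}$ at $0$.
\end{definition}

These are exactly the problems \textbf{RH}-$\bs{Y1}$--$\bs{Y3}$ and \textbf{RH}-$\bs{X1}$--$\bs{X3}$ of \cite{GW2}, because $W=z^{-a}w$ gives $J_{13}=z^{-a}[w(z)+(-1)^aw(-z)]$ and $J_{23}=2(-1)^{a+1}z^{1-a}w(-z)$.

Put $\sD F(z):=\big(F(z)-F(-z)\big)/(2z)$, and define the associated functions
\[
G_n(z):=z^{-2n}\int_\T P_n(\ze)w(\ze)\ze^{-r}\frac{2\ze^2}{\ze^2-z^2}\dz,\qquad
H_n(z):=\int_\T S_n(\ze^{-1})w(\ze)\ze^{-s}\frac{2}{\ze^2-z^2}\dz.
\]
For the $2j-k$ system, let $p^{(r)}_{2m,1}$ be the coefficient of $z^{2m-1}$ in $P_{2m}$, and set
\[
\bs\Xi_m:=\begin{pmatrix}P_{2m}&\sD P_{2m}&z^4G_{2m}\\P_{2m-1}&\sD P_{2m-1}&z^2G_{2m-1}\\P_{2m-2}&\sD P_{2m-2}&G_{2m-2}\end{pmatrix},\qquad
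\bs A_m:=\begin{pmatrix}1&p^{(r)}_{2m,1}&\mathfrak g^{(r)}_{2m}\\0&1&\mathfrak g^{(r)}_{2m-1}\\0&0&\mathfrak g^{(r)}_{2m-2}\end{pmatrix}.
\]

\begin{theorem}[{\cite[Theorem 3]{GW2}}]\label{Yforward}
If $D^{(r-2)}_{2m-1}\neq0$ and $D_n^{(r)}\ne0$ for all $n\in\cI$, then $\bs A_m$ is invertible and $\bs A_m^{-1}\bs\Xi_m$ is the unique solution of the $\bs Y$-RHP.
\end{theorem}

The converse \cite[Theorem 4]{GW2} asserts that if the $\bs Y$-RHP has a solution $\bs Y$, then $D_n^{(r)}\ne0$ for all $n\in\cI$ and $\bs\Xi_m=\bs A_m\bs Y$. In this form it is false.

\begin{prop}\label{counter}
For $w\equiv1$, $r=2$ and $m=1$, the $\bs Y$-RHP is solvable but $P_{2m}$ does not exist. For every $m\ge1$ and $r\in\Z$ there is a Laurent polynomial $w$ for which the $\bs Y$-RHP is solvable and $D^{(r)}_{2m}=D^{(r)}_{2m-1}=0$.
\end{prop}

The next theorem takes its place. The two added conditions concern the solution alone, and they cannot be weakened, since each is equivalent to a part of the conclusion.

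\begin{theorem}\label{Yconverse}
The $\bs Y$-RHP is solvable if and only if $D^{(r-2)}_{2m-1}D^{(r)}_{2m-2}\ne0$. Its solution $\bs Y$ then satisfies
\begin{equation}\label{origin}
D^{(r)}_{2m-1}\ne0\iff Y_{33}(0)\ne0,\qquad\quad D^{(r)}_{2m}\ne0\iff (Y_{23}Y_{33}''-Y_{33}Y_{23}'')(0)\ne0.
\end{equation}
If both conditions at the origin hold, then the $P_n$, $n\in\cI$, exist and are unique, $\bs A_m$ is well defined, and $\bs\Xi_m=\bs A_m\bs Y$.
\end{theorem}

For the $j-2k$ system, let $S_n^*(z):=z^nS_n(z^{-1})$, and set
\[
\bs\Phi_m:=\begin{pmatrix}S^*_{2m}&\sD S^*_{2m}&H_{2m}\\ zS^*_{2m-1}&\sD(zS^*_{2m-1})&H_{2m-1}\\ z^2S^*_{2m-2}&\sD(z^2S^*_{2m-2})&H_{2m-2}\end{pmatrix},\qquad
\bs B_m:=\begin{pmatrix}S_{2m}(0)&S'_{2m}(0)&0\\S_{2m-1}(0)&S'_{2m-1}(0)&0\\S_{2m-2}(0)&S'_{2m-2}(0)&-2g^{(s)}_{2m-2}\end{pmatrix}.
\]
If $E_n^{(s)}\ne0$ for all $n\in\cI$, then \eqref{norms} and \eqref{tails} show that $\bs B_m$ is invertible exactly when
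\begin{equation}\label{generic}
E^{(s+1)}_{2m}\widehat E^{(s)}_{2m-1}-E^{(s+1)}_{2m-1}\widehat E^{(s)}_{2m}\ne0.
\end{equation}
This is the genericity condition of \cite{GW2}.

\begin{theorem}[{\cite[Theorem 5]{GW2}}]\label{Xforward}
If $E_n^{(s)}\ne0$ for all $n\in\cI$ and \eqref{generic} holds, then $\bs B_m^{-1}\bs\Phi_m$ is the unique solution of the $\bs X$-RHP.
\end{theorem}

The converse below is \cite[Theorem 6]{GW2}, with its last sentence added.

\begin{theorem}\label{Xconverse}
If the $\bs X$-RHP has a solution $\bs X$, then for all $n\in\cI$ we have $E_n^{(s)}\ne0$, so that $S_n$ exists and is unique. Moreover $\bs B_m$ is invertible, \eqref{generic} holds, and $\bs\Phi_m=\bs B_m\bs X$. The $\bs X$-RHP is solvable if and only if $E^{(s+2)}_{2m-1}E^{(s)}_{2m}E^{(s)}_{2m-1}E^{(s)}_{2m-2}\ne0$.
\end{theorem}

\begin{remark}
The converse arguments of \cite{GW2} start from an unknown solution. They establish its symmetry under $z\mapsto-z$, recombine its rows, extract orthogonality from its decay, and perturb it to show that determinants do not vanish. This takes seven lemmas \cite[Lemmas 1--4 and 13--15]{GW2}. We need none of these steps. We write down rows that visibly have the right jump, and divide them by the unknown solution. A dimension count then shows that the solution is made of such rows. Uniqueness, unit determinant and the symmetry come out as consequences.
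\end{remark}

\subsection{Outline}
Section \ref{sec common} solves $\RH(W)$. Sections \ref{sec Y} and \ref{sec X} substitute the two choices of $W$ to prove Theorems \ref{Yforward}--\ref{Xconverse}. Section \ref{sec counter} contains the counterexamples.

\section{The Common Riemann--Hilbert Problem}\label{sec common}

For a polynomial $F=\sum_jF_jz^j$ and $k\in\Z$, let
\[
\mu_k(F):=-2\int_\T F(\ze)W(\ze)\ze^{2k}\dz,\qquad \cC F(z):=\int_\T F(\ze)W(\ze)\frac{2\ze^2}{\ze^2-z^2}\dz,
\]
and form the row vector $\bs\rho[F]:=(F,\sD F,\cC F)$. The geometric series gives
\begin{equation}\label{series}
\cC F(z)=-\sum_{k\le0}\mu_k(F)z^{-2k}\quad(|z|<1),\qquad\quad \cC F(z)=\sum_{k\ge1}\mu_k(F)z^{-2k}\quad(|z|>1).
\end{equation}
The difference of these series is twice the even part of the Fourier series of $FW$. Hence
\[
(\cC F)_+-(\cC F)_-=F(z)W(z)+F(-z)W(-z)=J_{13}F+J_{23}\,\sD F,
\]
so $\bs\rho[F]$ is holomorphic off $\T$ and has the jump in \textbf{RH2}.

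Define a vector space $V$ and a linear map $\lambda:V\to\C^{1\times3}$ by
\[
V:=\{F:\ \deg F\le2m,\ \ \mu_k(F)=0\text{ for }1\le k\le 2m-2\},\qquad \lambda(F):=\big(F_{2m},F_{2m-1},\mu_{2m-1}(F)\big).
\]
There are $2m+1$ coefficients and $2m-2$ conditions, so $\dim V\ge3$. For $F\in V$ and $z\to\infty$, \eqref{series} gives
\begin{equation}\label{rowasymp}
\bs\rho[F]\bs\Lambda^{-1}=\Big(F_{2m}+\frac{F_{2m-1}}z,\ F_{2m-1},\ \mu_{2m-1}(F)\Big)+O(z^{-2})=\lambda(F)\Big(I+\frac{\bs N}z\Big)+O(z^{-2}).
\end{equation}

\begin{lemma}\label{key}
The following are equivalent: \textup{(a)} $\RH(W)$ is solvable; \textup{(b)} $\lambda$ is injective; \textup{(c)} $\lambda$ is surjective. When they hold, the solution $\bs Z$ is unique, $\det\bs Z\equiv1$, and
\begin{equation}\label{master}
\bs\rho[F]=\lambda(F)\bs Z\qquad\text{for all }F\in V.
\end{equation}
\end{lemma}

\begin{proof}
(b) implies (c) because $\dim V\ge3$. If (c) holds, choose $f_1,f_2,f_3\in V$ with $\lambda(f_i)=\bs e_i^T$. By \eqref{rowasymp}, the matrix with rows $\bs\rho[f_i]$ is a solution, so (a) holds.

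Now let $\bs Z$ be any solution, and let $F\in V$. Let $\bs U$ be either $\bs Z$, or $\bs Z$ with its $i$th row replaced by $\bs\rho[F]$. The first two columns of $\bs U$ are entire and of polynomial growth, so they are polynomials. Expanding along the third column, we find that the jump of $\det\bs U$ is
\[
\det\big(\bs U^{(1)},\ \bs U^{(2)},\ J_{13}\bs U^{(1)}+J_{23}\bs U^{(2)}\big)=0.
\]
Thus $\det\bs U$ is entire. Since $\det\bs\Lambda=1$, \textbf{RH3} and \eqref{rowasymp} show that its limit at infinity is $1$ in the first case, and the $i$th entry of $\lambda(F)$ in the second. By Liouville's theorem $\det\bs U$ equals this limit, and Cramer's rule gives \eqref{master}. In particular $\lambda(F)=0$ forces $F=0$, so (a) implies (b). Finally, \eqref{master} with $F=f_i$ shows that the $i$th row of every solution is $\bs\rho[f_i]$.
\end{proof}

Suppose that $\bs Z$ exists. As its rows are the $\bs\rho[f_i]$, there are constant vectors $\bs v_j,\bs u_k$ with
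\[
\bs Z^{(1)}=\sum_{j=0}^{2m}\bs v_jz^j,\qquad \bs Z^{(3)}=-\sum_{k\le0}\bs u_kz^{-2k}\quad(|z|<1),\qquad \bs Z^{(3)}=\sum_{k\ge2m-1}\bs u_kz^{-2k}\quad(|z|>1),
\]
and $(\bs v_{2m},\bs v_{2m-1},\bs u_{2m-1})=(\bs e_1,\bs e_2,\bs e_3)$. In particular \eqref{refined} is automatic, with $\bs\phi=\bs u_{2m}$. Comparing coefficients in \eqref{master}, we see that these vectors represent the functionals
\begin{equation}\label{dict}
\lambda(F)\bs v_j=F_j,\qquad \lambda(F)\bs u_k=\mu_k(F).
\end{equation}
Since $\lambda$ is bijective, we obtain the following \emph{rank test}: three of these vectors are linearly independent if and only if the three corresponding functionals \eqref{dict} have no common zero in $V\setminus\{0\}$.

\section{The Characterization of the $2j-k$ System}\label{sec Y}

Take $W=z^{-4m-r+4}w$. Then $\mu_k=-2L_{2m-2-k}$. So $V$ consists of the polynomials of degree at most $2m$ annihilated by $L_0,\dots,L_{2m-3}$, and $\lambda(F)=(F_{2m},F_{2m-1},-2L_{-1}(F))$. We make three observations.

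\smallskip
(i) The kernel of $\lambda$ consists of the polynomials of degree $<2m-1$ annihilated by $L_{-1},\dots,L_{2m-3}$. By \eqref{testD} at offset $r-2$ and Lemma \ref{key}, $\RH(W)$ is solvable if and only if $D^{(r-2)}_{2m-1}\ne0$.

\smallskip
(ii) Let $\bs Y$ solve $\RH(W)$, and consider the following triples.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
n&\text{vectors}&\text{common zeros }F\in V&\text{determinant of the vectors}\\\hline
2m-2&\bs v_{2m},\bs v_{2m-1},\bs v_{2m-2}&\deg F<n&\overset{\infty}{\bs Y}_{2,31}\\
2m-1&\bs v_{2m},\bs v_{2m-1},\bs u_0&\deg F<n,\ L_{2m-2}(F)=0&-Y_{33}(0)\\
2m&\bs v_{2m},\bs u_0,\bs u_{-1}&\deg F<n,\ L_{2m-2}(F)=L_{2m-1}(F)=0&\frac12(Y_{23}Y_{33}''-Y_{33}Y_{23}'')(0)
\end{array}
\]
In each line the common zeros are the polynomials of degree $<n$ annihilated by $L_0,\dots,L_{n-1}$. By the rank test and \eqref{testD}, the last entry of the line is nonzero if and only if $D_n^{(r)}\ne0$.

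\smallskip
(iii) Suppose that $D^{(r)}_n\ne0$ for all $n\in\cI$. These three $P_n$ lie in $V$, and the $\lambda(P_n)$ are the rows of $\bs A_m$. Integrating the identity
\[
\big(z^{-4m+4}-\ze^{-4m+4}\big)\frac{2\ze^2}{\ze^2-z^2}=2\sum_{j=0}^{2m-3}z^{2j-4m+4}\ze^{-2j}
\]
against $P_n(\ze)w(\ze)\ze^{-r}\dz$ gives $z^{2n-4m+4}G_n-\cC P_n=0$. So the $\bs\rho[P_n]$ are the rows of $\bs\Xi_m$. By \eqref{master}, any solution $\bs Y$ of $\RH(W)$ satisfies $\bs\Xi_m=\bs A_m\bs Y$.

\subsection{The Forward Direction: Proof of Theorem \ref{Yforward}}
By (i), $\RH(W)$ has a solution $\bs Y$, which is unique by Lemma \ref{key}. By the first line of (ii), it solves the $\bs Y$-RHP. By (iii), $\bs\Xi_m=\bs A_m\bs Y$, and $\det\bs A_m=\mathfrak g^{(r)}_{2m-2}\ne0$ by \eqref{norms}.\qed

\subsection{The Converse Direction: Proof of Theorem \ref{Yconverse}}
The solvability criterion is (i) together with the first line of (ii). The other two lines of (ii) are \eqref{origin}. The last assertion then follows from (iii).\qed

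\section{The Characterization of the $j-2k$ System}\label{sec X}

Take $W=z^{-2m-s-2}w$, and write $F(z)=z^{2m}S(z^{-1})$ with $\deg S\le2m$. Then $F_j$ is the coefficient of $z^{2m-j}$ in $S$, and $\mu_k(F)=-2M_{k-1}(S)$. So $F\in V$ means that $S$ is annihilated by $M_0,\dots,M_{2m-3}$, and $\lambda(F)=(S(0),S'(0),-2M_{2m-2}(S))$. The three observations now read as follows.

\smallskip
(i) The kernel of $\lambda$ corresponds to the polynomials $S=z^2T$, $\deg T<2m-1$, annihilated by $M_0,\dots,M_{2m-2}$. Here $M_k(z^2T)$ is $M_k(T)$ with $s$ replaced by $s+2$. By \eqref{testE} and Lemma \ref{key}, $\RH(W)$ is solvable if and only if $E^{(s+2)}_{2m-1}\ne0$.

\smallskip
(ii) Let $\bs X$ solve $\RH(W)$. Since $\bs e_3=\bs u_{2m-1}$ and $\bs\phi=\bs u_{2m}$, the triples in \eqref{ranks} are these.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
n&\text{vectors}&\text{common zeros }F\in V\\\hline
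2m-2&\bs v_0,\bs v_1,\bs v_2&\deg S<n\\
2m-1&\bs v_0,\bs v_1,\bs u_{2m-1}&\deg S<n,\ M_{2m-2}(S)=0\\
2m&\bs v_0,\bs u_{2m-1},\bs u_{2m}&\deg S<n,\ M_{2m-2}(S)=M_{2m-1}(S)=0
\end{array}
\]
By the rank test and \eqref{testE}, each triple has rank $3$ if and only if $E_n^{(s)}\ne0$. As \eqref{refined} is automatic, $\bs X$ solves the $\bs X$-RHP if and only if $E_n^{(s)}\ne0$ for all $n\in\cI$.

\smallskip
(iii) Suppose that $E^{(s)}_n\ne0$ for all $n\in\cI$. The three polynomials $F=z^{2m}S_n(z^{-1})=z^{2m-n}S_n^*(z)$ lie in $V$, and $\cC F=H_n$ by definition. So their images under $\lambda$ are the rows of $\bs B_m$, and their images under $\bs\rho$ are the rows of $\bs\Phi_m$. By \eqref{master}, any solution $\bs X$ of $\RH(W)$ satisfies $\bs\Phi_m=\bs B_m\bs X$.

\subsection{The Forward Direction: Proof of Theorem \ref{Xforward}}
By \eqref{generic}, $\bs B_m$ is invertible, so $\lambda$ is surjective by (iii). Lemma \ref{key} gives a unique solution of $\RH(W)$. It solves the $\bs X$-RHP by (ii), and equals $\bs B_m^{-1}\bs\Phi_m$ by (iii).\qed

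\subsection{The Converse Direction: Proof of Theorem \ref{Xconverse}}
By (ii), $E_n^{(s)}\ne0$ for all $n\in\cI$, and by (iii), $\bs\Phi_m=\bs B_m\bs X$. The three polynomials in (iii) are linearly independent, because the $S_n$ have distinct degrees. Since $\lambda$ is injective by Lemma \ref{key}, $\bs B_m$ is invertible, which is \eqref{generic}. The solvability criterion is (i) together with (ii).\qed

\section{Counterexamples and the Proof of Proposition \ref{counter}}\label{sec counter}

The first example can be checked without the preceding sections. For $w\equiv1$, $r=2$ and $m=1$ we have $J_{13}=2z^{-2}$, $J_{23}=-2z^{-1}$ and $\bs\Lambda=\operatorname{diag}(z^2,1,z^{-2})$. Let
\[
\bs Y(z)=\begin{pmatrix}z^2&0&2\\z&1&0\\-\frac12&0&0\end{pmatrix}\quad(|z|<1),\qquad\quad
\bs Y(z)=\begin{pmatrix}z^2&0&0\\z&1&0\\-\frac12&0&z^{-2}\end{pmatrix}\quad(|z|>1).
\]
Then $\bs Y_+=\bs Y_-\bs J$, and $\bs Y\bs\Lambda^{-1}=I+\bs Nz^{-1}-\frac12\bs e_3\bs e_1^Tz^{-2}$ for $|z|>1$. So $\bs Y$ solves the $\bs Y$-RHP. However, $D_1^{(2)}=w_2=0$ and $D_2^{(2)}=w_2w_3-w_1w_4=0$. Moreover $L_0(F)=1$ for every monic quadratic $F$, so $P_2$ does not exist.

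For general $m$ and $r$, take
\[
w(z)=\sum_{\ell=-2}^{2m-3}t^{\ell^2}z^{r+\ell},\qquad t>0.
\]
The last rows of the matrices defining $D^{(r)}_{2m-1}$ and $D^{(r)}_{2m}$ involve only $w_{r+\ell}$ with $\ell\ge2m-2$, so both determinants vanish. In $D^{(r-2)}_{2m-1}$ and $D^{(r)}_{2m-2}$ the diagonal entries are nonzero. A permutation $\sigma$ contributes either $0$ or $\pm t^{e(\sigma)}$, where, with $c=-2$ and $c=0$ respectively,
\[
e(\sigma)=\sum_j\big(2j-\sigma(j)+c\big)^2=e(\mathrm{id})+2\sum_j\big(j-\sigma(j)\big)^2.
\]
The diagonal term therefore dominates as $t\to0$, and both determinants are nonzero for small $t$. By Theorem \ref{Yconverse}, the $\bs Y$-RHP is then solvable.\qed

\begin{remark}
The proof of \cite[Theorem 4]{GW2} breaks down in \cite[Section 6.2.1]{GW2}, where $z^{-4}Y_{13}$ and $z^{-2}Y_{23}$ are treated as the Cauchy transforms of their jumps. These functions may have poles at the origin. In the first example, $z^{-4}Y_{13}=2z^{-4}$ in the unit disc. Our two tables show why only one converse is affected: the $\bs X$-RHP imposes all three of its rank conditions, while the $\bs Y$-RHP imposes just one.
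\end{remark}

\section*{List of Symbols}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\textbf{Symbol}&\textbf{Description}&\textbf{Definition}\\\hline
$D_n^{(r)}$, $E_n^{(s)}$, $\widehat E_n^{(s)}$&Moment determinants&Section 1\\
$L_j$, $M_k$, $P_n$, $S_n$&Moment functionals and monic polynomials&Definition 1\\
$\mathfrak g_n^{(r)}$, $g_n^{(s)}$&Normalizing constants&\eqref{norms}\\
$\bs J$, $\bs N$, $\bs\Lambda$&Data of $\RH(W)$&Section 1.1\\
$G_n$, $H_n$&Associated functions&Section 1.1\\
$\bs\Xi_m$, $\bs\Phi_m$, $\bs A_m$, $\bs B_m$&Unnormalized solutions and their leading coefficients&Section 1.1\\
$\mu_k$, $\cC$, $\bs\rho$&Moments, Cauchy transform and row of a polynomial&Section \ref{sec common}\\
$V$, $\lambda$&Admissible polynomials and their data at infinity&Section \ref{sec common}\\
$\bs v_j$, $\bs u_k$&Coefficients of the first and third columns&Section \ref{sec common}
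\end{tabular}
\end{center}

\end{document}
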